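\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{dfn}{Definition}[section]
\newtheorem{thm}[dfn]{Theorem}
\newtheorem{lem}[dfn]{Lemma}
\newtheorem{corollary}[dfn]{Corollary}
\newtheorem{conjecture}[dfn]{Conjecture}

\def\ex{\mathrm{ex}}

\begin{document}

\title{A short proof of the Ma--Yang bound\\ on the extremal number of the 4-cycle}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Ma and Yang showed that, for some $\epsilon>0$ and a positive density of integers $n$, every $n$-vertex graph with no 4-cycle has at most $\frac12n^{3/2}+(\frac14-\epsilon)n$ edges. This refuted a conjecture of Erd\H{o}s. We prove their theorem in about a page, by counting common neighbors and completing one square. The argument allows every $\epsilon<1/12$, where the original allows $\epsilon<0.075$.
\end{abstract}

\section{Introduction}
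A graph is {\it $C_4$-free} if no two of its vertices have two common neighbors. The extremal number $\ex(n,C_4)$ is the largest size of such a graph on $n$ vertices; see \cite{FS} for its history. The counting argument of K\H{o}v\'ari, S\'os and Tur\'an \cite{KST} and Reiman \cite{R58} gives
\begin{equation}\label{equ:Reiman}
\ex(n,C_4)\le \frac n4\big(1+\sqrt{4n-3}\big)=\frac12n^{3/2}+\frac14n-O(n^{1/2}).
\end{equation}
For a prime power $q$, the polarity graph of Brown \cite{Br66} and Erd\H{o}s, R\'enyi and S\'os \cite{ERS} is a $C_4$-free graph with $q^2+q+1$ vertices and $\frac12q(q+1)^2$ edges, in which $q+1$ vertices have degree $q$. F\"uredi \cite{Fur83,Fur96} proved that it has the maximum number of edges when $q\ge14$. At these orders both leading terms of \eqref{equ:Reiman} are correct, and in the 1970s Erd\H{o}s proposed that they always are (see \cite{MY} for the original sources).

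\begin{conjecture}[Erd\H{o}s]
As $n\to\infty$, we have $\ex(n,C_4)=\frac12n^{3/2}+\frac14n+o(n)$.
\end{conjecture}

Ma and Yang \cite[Theorem 1.2]{MY} disproved this. They showed that $\ex(n,C_4)$ is smaller by at least $\epsilon n$ for a positive density of $n$, and their estimates permit any $\epsilon<0.075$. The purpose of this note is to give a much shorter proof of their theorem. The constant improves slightly as well.

\begin{thm}\label{thm:main}
Let $0<\epsilon<1/12$. Then
$$\ex(n,C_4)\le\frac12n^{3/2}+\left(\frac14-\epsilon\right)n$$
for all $n$ in a set of integers of density $\frac16-2\epsilon>0$.
\end{thm}

We derive it from the following bound on the average degree.

\begin{thm}\label{thm:plus}
If $k\ge3$ is an integer and $n\le k^2-\frac23k$, then $\ex(n,C_4)\le\frac12kn$.
\end{thm}

For $k=q+1$ and $n=q^2+q+1+r$, the hypothesis reads $r\le(q-2)/3$. Ma and Yang \cite[Section 5]{MY} obtained the same bound for $1\le r\le0.3q$ and large $q$. Their main step shows that a vertex of degree at least $0.7q$ has fewer than $0.55q$ neighbors of degree above $q+1$. It rests on a count of paths in the manner of F\"uredi \cite{Fur83}, followed by the maximization of a polynomial in three variables in an appendix. We know of no later simplification. Our proof keeps their double counting but has no need of this step: one square, summed over all vertices, takes its place. There are no cases, and $q$ need not be large.

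The same inequality also handles the orders just below $q^2+q+1$. The next result is not needed for Theorem~\ref{thm:main}.

\begin{thm}\label{thm:minus}
For all integers $q\ge11$ and $1\le r\le q$,
$$\ex(q^2+q+1-r,C_4)\le\frac12q(q+1)^2-rq+\frac12(q+5r^2).$$
\end{thm}

When $10\le r\le0.01q$, the last term is at most $0.075rq$. So this contains the bound $\frac12q(q+1)^2-0.92rq$ of \cite[Theorem 1.3]{MY}. Removing $r$ vertices of degree $q$ from the polarity graph, as in \cite{MY}, costs at most $rq$ edges, and we get the following.

\begin{corollary}
If $q\ge 11$ is a prime power and $1\le r\le q$, then
$$\ex(q^2+q+1-r,C_4)=\frac12q(q+1)^2-rq+O(q+r^2).$$
\end{corollary}

Section~2 deduces Theorem~\ref{thm:main} from Theorem~\ref{thm:plus}. Section~3 contains the notation and two lemmas, from which Theorem~\ref{thm:plus} follows in Section~4. These three sections use no outside result. Theorem~\ref{thm:minus} is proved in Section~5, and Section~6 has some remarks.

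\section{Proof of Theorem \ref{thm:main}}

\begin{proof}[\bf Proof of Theorem \ref{thm:main}, assuming Theorem \ref{thm:plus}]
For $k\ge3$, let $J_k$ be the set of integers $n$ with
$$\left(k-\tfrac12+2\epsilon\right)^2\le n\le k^2-\tfrac23k.$$
If $n\in J_k$, then $k\le\sqrt n+\frac12-2\epsilon$, and Theorem~\ref{thm:plus} gives
$$\ex(n,C_4)\le\frac12kn\le\frac12n^{3/2}+\left(\frac14-\epsilon\right)n.$$
The set $J_k$ consists of $(\frac13-4\epsilon)k+O(1)$ of the $2k-1$ integers in $((k-1)^2,k^2]$. Hence $\bigcup_kJ_k$ has density $\frac16-2\epsilon$.
\end{proof}

\section{Preliminaries}
Throughout, $k$ is a positive integer and $G$ is a $C_4$-free graph with vertex set $V$, where $|V|=n$. The neighborhood and the degree of $v$ are $N(v)$ and $d(v)$.

\begin{dfn}\label{dfn:G}
The deficiency of $v\in V$ is $f(v)=\max\{k-d(v),0\}$, and $f(A)=\sum_{v\in A}f(v)$ for $A\subseteq V$. Put $S^+=\{u\in V:d(u)>k\}$ and
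$$F=f(V),\qquad X=\sum_{u\in S^+}(d(u)-k),\qquad W=\sum_{u\in S^+}f(N(u)).$$
\end{dfn}

Thus $F$ is the total deficiency and $X$ is the total excess. Since degrees are integers, we have $|S^+|\le X$. Also
\begin{equation}\label{equ:edges}
2e(G)=kn+X-F.
\end{equation}

The plan, as in \cite[Section 5]{MY}, is to compare $X$ with $F$ by estimating $W$ from both sides. The lower estimate comes from the first lemma, which says that a vertex of large degree must have deficient neighbors. Apart from the truncation of $f$ at zero, it is \cite[Lemma 3.2]{MY}.

\begin{lem}\label{lem:local}
Every $u\in V$ satisfies $f(N(u))\ge(k-1)d(u)-n+1$.
\end{lem}

\begin{proof}
The $d(u)$ sets $N(v)\setminus\{u\}$ with $v\in N(u)$ are pairwise disjoint subsets of $V\setminus\{u\}$, and $|N(v)\setminus\{u\}|\ge k-1-f(v)$. Hence $n-1\ge(k-1)d(u)-f(N(u))$.
\end{proof}

The upper estimate is the new ingredient. Its proof begins with the classical count of \cite{KST,R58}, applied to $S^+$ and written as a variance, as is customary in finite geometry. This shows that few vertices have unusually many neighbors in $S^+$. Those that do have correspondingly small deficiency, and completing a square combines the two facts.

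\begin{lem}\label{lem:square}
Suppose that $n\le k^2$, and let $c=|S^+|/k$. Then
$$3W\le2kX+(k+2c)(F-X).$$
\end{lem}

\begin{proof}
Write $s=|S^+|=ck$ and $a(v)=|N(v)\cap S^+|$. All sums below run over $v\in V$. By double counting, and because two vertices of $S^+$ have at most one common neighbor,
$$\sum a(v)f(v)=W,\qquad\sum a(v)=ks+X,\qquad\sum a(v)(a(v)-1)\le s(s-1).$$
As $nc^2\le s^2$ and $s\le X$, it follows that
\begin{equation}\label{equ:variance}
\begin{split}
\sum(a(v)-c)^2&\le s(s-1)+(1-2c)(ks+X)+s^2\\
&=(k-1)s+(1-2c)X\le(k-2c)X.
\end{split}
\end{equation}
For each $v$, either $f(v)=0$ or $f(v)=k-d(v)\le k-a(v)$, so $f(v)^2\le(k-a(v))f(v)$. Expanding $(a(v)-c-f(v))^2\ge0$ therefore gives
$$(a(v)-c)^2\ge2(a(v)-c)f(v)-f(v)^2\ge(3a(v)-k-2c)f(v).$$
Summing over $v$ and using \eqref{equ:variance}, we obtain $(k-2c)X\ge3W-(k+2c)F$, which is the required inequality.
\end{proof}

\section{Proof of Theorem \ref{thm:plus}}
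Let $G$ be a $C_4$-free graph on $n\le k^2-\frac23k$ vertices, where $k\ge3$. Take $u\in S^+$ and put $x=d(u)-k\ge1$. By Lemma~\ref{lem:local},
$$f(N(u))\ge(k-1)x+(k^2-k+1-n)\ge(k-1)x-\left(\frac k3-1\right)\ge\frac23kx.$$
Summing over $u\in S^+$ gives $3W\ge2kX$. Lemma~\ref{lem:square} now forces $F\ge X$, and so $2e(G)\le kn$ by \eqref{equ:edges}.\qed

\section{Proof of Theorem \ref{thm:minus}}
Let $G$ be a $C_4$-free graph on $n=q^2+q+1-r$ vertices, and take $k=q+1$. Note that $q^2<n\le k^2$. We need a lower bound on $D=F-X=kn-2e(G)$. Here Lemma~\ref{lem:local} reads
\begin{equation}\label{equ:local}
f(N(u))\ge q(d(u)-k)+r\quad\mbox{for all }u\in V.
\end{equation}
In particular $W\ge qX$, so Lemma~\ref{lem:square} gives $(q-2)X\le(k+2c)D$. Thus $D\ge0$. Since $c\le n/k\le k$ and $q\ge11$, we have $k+2c\le3(q+1)\le4(q-2)$. Therefore $X\le4D$ and $F\le5D$.

We finish with a variant of the last double count in \cite[Section 4]{MY}. At least $n-F$ vertices have degree at least $k$, and every vertex of positive deficiency has degree at most $q$. Summing \eqref{equ:local} over the vertices of degree at least $k$, we find
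$$qX+r(n-F)\le\sum_{u:\,d(u)\ge k}f(N(u))\le\sum_{v\in V}d(v)f(v)\le qF.$$
So $qD\ge r(n-5D)$, and $D\ge rq^2/(q+5r)\ge r(q-5r)$. Finally,
\begin{align*}
2e(G)=kn-D&\le q(q+1)^2-(r-1)(q+1)-r(q-5r)\\
&\le q(q+1)^2-2rq+q+5r^2,
\end{align*}
which proves the theorem.\qed

\section{Concluding remarks}
The vertex deletion used in \cite[Section 5]{MY} extends Theorem~\ref{thm:plus} to larger $r$. By \eqref{equ:Reiman}, a $C_4$-free graph on at most $(q+1)^2$ vertices has a vertex of degree at most $q+1$. Let $q\ge2$ and $r_0=\lfloor(q-2)/3\rfloor$. Deleting such vertices until at most $q^2+q+1+r_0$ remain, we get
$$\ex(q^2+q+1+r,C_4)\le\frac12(q+1)\big(q^2+q+1+\max\{r,2r-r_0\}\big)$$
for $0\le r\le q$. As $r_0\ge0.3q$ for $q\ge40$, this contains \cite[Theorem 1.5]{MY}. Hence Lemmas~\ref{lem:local} and~\ref{lem:square} recover both of the upper bounds in that paper.

Ma and Yang speculate that Theorem~\ref{thm:main} holds, with some positive density, for every $\epsilon<1/4$. We do not settle this. If the constant $\frac23$ in Theorem~\ref{thm:plus} could be replaced by some $\theta\in(0,\frac23)$ for all large $k$, then the argument of Section~2 would give every $\epsilon<(1-\theta)/4$.

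\end{document}
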